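\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\ls{$(\mathrm{LS}_{\tau})$}
\def\qp{$(\mathrm{QP}_{\lambda})$}
\def\bp{$(\mathrm{BP}_{\sigma})$}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex| #1 |\kern-0.25ex|\kern-0.25ex|}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{\Large The exact minimax risk of quadratically constrained basis pursuit}
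\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quadratically constrained basis pursuit estimates an $s$-sparse vector in $\reals^N$ from $m$ noisy linear measurements by minimizing the $\ell_1$ norm subject to a bound $\sigma$ on the residual. For Gaussian noise, fixed $s$, and subgaussian matrices with $m$ proportional to $N$, Berk, Plan and Yilmaz proved that its worst-case risk is at least of order $N^p$ for every $\sigma$, where $p>0$ is small and unspecified. We determine this risk, including the leading constant. If the matrix has independent, identically distributed subgaussian entries and $s\log(eN/s)=o(m)$, then the optimally tuned, noise-normalized worst-case risk is asymptotic to
\[
2s\log(N/s)+\frac{\sqrt{m\log\log N}}{\log(N/\sqrt m)}.
\]
The lower bound holds for every matrix with normalized columns, so no measurement design does better. It follows that the earlier theorem holds for all $p<1/2$ and fails for $p=1/2$, and that basis pursuit is suboptimal exactly when $s\ll\sqrt{m\log\log N}/\log^2N$. Well above this sparsity, one explicit value of $\sigma$, independent of $s$, is asymptotically minimax among all estimators. We also find the worst-case risk as a function of $\sigma$. The proofs use an exact representation of each coordinate of the solution as a soft-thresholded Gaussian variable with independent thresholds.
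\end{abstract}

\begin{IEEEkeywords}
Basis pursuit, \textsc{Lasso}, Minimax risk, Parameter sensitivity, Compressed sensing
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{C}{ompressed} sensing seeks a signal $x_0\in\reals^N$ from $m\le N$ measurements
\[
y=Ax_0+\eta z,\qquad z\sim\mathcal N(0,I_m),
\]
where $A\in\reals^{m\times N}$ is known and $\eta>0$ is the noise scale. The signal is assumed to lie in $\Sigma_s^N$, the set of vectors with at most $s$ non-zero entries. Three convex programs are in common use. The constrained \textsc{Lasso} {\ls} minimizes $\|y-Ax\|_2$ subject to $\|x\|_1\le\tau$. The unconstrained \textsc{Lasso} {\qp} minimizes $\frac12\|y-Ax\|_2^2+\lambda\|x\|_1$. Quadratically constrained basis pursuit is
\begin{equation}
\tilde x(\sigma)\in\argmin_{x\in\reals^N}\big\{\|x\|_1:\|y-Ax\|_2\le\sigma\big\}.\tag{$\mathrm{BP}_\sigma$}
\end{equation}
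The three share a solution path, but the correspondence between their parameters depends on the noise. Their risks can therefore differ when the parameter is fixed before the data are seen.

Berk, Plan and Yilmaz~\cite{BPY22} studied this effect, and we adopt their setting. The risk of {\bp} and its worst case over sparse signals are
\[
\tilde R(\sigma;x_0,A,\eta):=\eta^{-2}\E_z\|\tilde x(\sigma)-x_0\|_2^2,
\qquad
S(\sigma):=\sup_{x\in\Sigma_s^N}\tilde R(\sigma;x,A,\eta).
\]
As in~\cite{BPY22}, if there are several solutions then $\tilde x(\sigma)$ is one farthest from $x_0$. If the program is infeasible we count the loss as infinite. The parameter $\sigma$ may depend on anything except $z$.

The principal result of~\cite{BPY22} on basis pursuit is their Theorem~VII.2. It states that if $s$ is fixed, $m/N\to\gamma\in(0,1)$, and $A$ is a normalized subgaussian matrix, then with high probability
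\begin{equation}\label{eq:bpy}
\inf_{\sigma>0}S(\sigma)\ge CN^p\qquad\text{for some }p>0.
\end{equation}
The other two programs, once tuned, have risk of order $s\log(N/s)$, so {\bp} is far from optimal in this regime. However, \eqref{eq:bpy} does not give the size of the risk: the constraints on the constants in its proof force $p<1/256$, and no matching upper bound is provided. It also does not say how sparse the signal must be, which $\sigma$ is best, or whether another kind of matrix would help. This paper answers these questions.

\section{Summary of results to follow}\label{sec:summary}

We begin with simplified forms of the results. All limits are taken as $N\to\infty$, with $1\le s\le m\le N$ allowed to depend on $N$. Define
\begin{equation}\label{eq:R0R1}
R_0:=2s\log\frac Ns,\qquad
R_1:=\frac{\sqrt{m\log\log N}}{\log(N/\sqrt m)},\qquad
d^*:=2\sqrt{m\log\log N},\qquad
\sigma^*:=\eta\sqrt{m-d^*}.
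\end{equation}
In this section, the entries of $\sqrt m\,A$ are independent copies of a fixed subgaussian variable with mean zero and variance one, $s\log(eN/s)=o(m)$, and limits hold in probability over $A$.

\begin{thm}[Minimax risk, simplified]\label{thm:simple-minimax}
One has
\[
\inf_{\sigma>0}S(\sigma)\sim S(\sigma^*)\sim R_0+R_1 .
\]
\end{thm}

In the regime of \eqref{eq:bpy} this reads
\[
\inf_{\sigma>0}S(\sigma)\sim\frac{2\sqrt{\gamma N\log\log N}}{\log N}.
\]
The full statement is Theorem~\ref{thm:minimax}. Its lower bound requires only that the columns of $A$ be normalized, so it covers all the matrices of~\cite{BPY22}. Thus \eqref{eq:bpy} holds for every $p<1/2$, and it fails for $p=1/2$.

The term $R_0$ is incurred by every estimator, whereas $R_1$ is the cost of constraining the residual. Comparing them gives the sparsity at which the behaviour of {\bp} changes.

\begin{thm}[Critical sparsity]\label{thm:simple-critical}
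Let $s^*:=\sqrt{m\log\log N}/\log^2N$. Then
\[
\frac{\inf_{\sigma>0}S(\sigma)}{2s\log(N/s)}\longrightarrow
\begin{cases}\infty&\text{if }s/s^*\to0,\\ 1&\text{if }s/s^*\to\infty,\end{cases}
\]
and the ratio stays bounded if $s/s^*$ is bounded away from zero. When $s/s^*\to\infty$, no estimator has worst-case risk below $(1-o(1))S(\sigma^*)$.
\end{thm}

Since $\sigma^*$ does not involve $s$, basis pursuit adapts to unknown sparsity in the latter range. The third result describes the effect of missing $\sigma^*$. It is a case of Theorem~\ref{thm:curve}, which gives the risk as a function of $\sigma$.

\begin{thm}[Parameter sensitivity, simplified]\label{thm:simple-sensitivity}
Suppose $s/s^*\to0$, fix $c\ge0$, and let $\sigma^2=\eta^2(m-cd^*)$. Then
\[
S(\sigma)=
\begin{cases}
(1+o(1))\sqrt{m/\pi}&\text{if }c=0,\\
\sqrt m\,(\log N)^{-c^2+o(1)}&\text{if }0<c<1,\\
(1+o(1))\,cR_1&\text{if }c\ge1.
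\end{cases}
\]
\end{thm}

The usual advice is to take $\sigma$ large enough that $x_0$ is feasible. At $\sigma^*$, by contrast, $x_0$ is infeasible with probability tending to one. Informally, the reason is an asymmetry. Let $\eta=1$. Each unit by which $\sigma^2$ exceeds $\|z\|_2^2$ is spent shrinking the signal, and costs one unit of squared error. Each unit by which it falls short is made up with many small spurious coefficients, and costs only about $1/(2\log(N/\sqrt m))$. It is therefore best to place $\sigma^2$ about $\sqrt{2\log\log N}$ standard deviations below the mean of $\|z\|_2^2$.

The general statements appear in \S\ref{sec:analysis}, and all proofs in \S\ref{sec:proofs}.

\section{Related Work}\label{sec:related}

The closest works are~\cite{BPY22} and its predecessor~\cite{BPY21}, which treats $A=I$. We take from them the division into an underconstrained and an overconstrained range of $\sigma$, and the insight that fluctuations of $\|z\|_2^2$ cause the suboptimality. For $\sigma\ge\eta\sqrt m$, a lower bound of order $\sqrt m$ is already in~\cite[Lemma~VII.1]{BPY22}. The small exponent in \eqref{eq:bpy} comes from the overconstrained range, which those papers handle with localized Gaussian widths. Our argument there is different. Later work on parameter sensitivity includes Lipschitz estimates for {\qp}~\cite{BBH23} and error bounds for a mistuned {\ls}~\cite{ZS26}. We know of no earlier improvement of \eqref{eq:bpy}. The classical guarantee for {\bp}~\cite{CRT06} allows arbitrary noise and gives a loss of order $m$ in our normalization.

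The benchmark $2s\log(N/s)$ goes back to~\cite{DJHS92} for $A=I$. For Gaussian matrices, Su and Cand\`es~\cite{SC16} showed that SLOPE attains it in probability without knowledge of $s$. Bellec~\cite{Bel18} obtained it for {\qp} and located the critical value of $\lambda$, and Guo, Ghosh, Weng and Maleki~\cite{GGWM24} obtained it in expectation. The prior in Lemma~\ref{lem:bayes} is the standard one from this literature. Our treatment of the noise coordinates that exceed $\sqrt{2\log(N/s)}$ follows~\cite{BZ21,GGWM24}.

Solving {\bp} amounts to tuning {\qp} by the discrepancy principle. For linear spectral methods, an error term of the order of the square root of the dimension is known to accompany residual-based tuning~\cite{BHR18}. At the endpoint $\sigma=0$, lower bounds for sparse interpolators appear in~\cite{CL22}, and matching bounds for minimum $\ell_1$-norm interpolation with Gaussian matrices in~\cite{WDY22}.

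Our main tool is related to Stein's identity~\cite{Ste81}, and to the fact that the degrees of freedom of {\qp} equal the expected size of a suitable support~\cite{ZHT07,TT12,DKFPC13}. The case $\psi(t)=t$ of Corollary~\ref{cor:stein} is the analogue of that fact for {\bp}. Using optimality conditions to parametrize the data by the solution is also the basis of estimator augmentation~\cite{Zho14}.

\section{Main theoretical tools}\label{sec:tools}

\subsection{Notation}

Since $\tilde R(\sigma;x,A,\eta)=\tilde R(\sigma/\eta;x/\eta,A,1)$, we set $\eta=1$ from now on. For deterministic sequences, $a\sim b$ means $a/b\to1$. We write $t_\pm:=\max\{\pm t,0\}$. The letter $Z$ denotes a standard normal variable, with density $\phi$ and tail $\bar\Phi(t):=\Prob(Z>t)$.

The columns of $A$ are $A_1,\dots,A_N$, with $a_j:=\|A_j\|_2$ and $\alpha:=\max_ja_j$. The pseudoinverse is $A^\dagger$, and $\|\cdot\|$ is the operator norm. For $T\subseteq[N]:=\{1,\dots,N\}$, the vector $v_T$ agrees with $v$ on $T$ and vanishes elsewhere, and $\one_T:=\sum_{j\in T}e_j$. Throughout,
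\[
g:=A^Tz,\qquad D:=\|z\|_2^2-\sigma^2,\qquad d:=(m-\sigma^2)_+ .
\]
In this notation, $x_0+h$ is feasible for {\bp} exactly when
\begin{equation}\label{eq:feasible}
D\le2\ip{g,h}-\|Ah\|_2^2 .
\end{equation}
We use two functions, both set to zero at $t=0$:
\[
H(t):=t\log\frac{eN}t,\qquad\Gamma(t):=\frac t{2\log(N/t)} .
\]
On $(0,N]$, $H$ is increasing, $H(t)/t$ is decreasing, and $H(t)\ge t$.

\subsection{Tools from probability theory}

We use two standard facts about centred Gaussian vectors $X$ and $Y$~\cite{AT07}. The Sudakov--Fernique inequality says that $\E\max_iX_i\ge\E\max_iY_i$ if $\E(X_i-X_j)^2\ge\E(Y_i-Y_j)^2$ for all $i,j$. Gaussian concentration says that if $\E X_i^2\le v$ for all $i$, then $\Prob(\max_iX_i<\E\max_iX_i-t)\le e^{-t^2/(2v)}$ for $t>0$. We also use that the expected maximum of $n$ independent standard normals is asymptotic to $\sqrt{2\log n}$.

By~\cite[Lemma~1]{LM00}, $\Prob(\|z\|_2^2\ge m+2\sqrt{mx}+2x)\le e^{-x}$ for $x>0$. Hence
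\begin{equation}\label{eq:chi-tail}
\Prob(\|z\|_2^2\ge m+t)\le e^{-t^2/(8m)},\qquad0\le t\le m .
\end{equation}
The mean central limit theorem~\cite{Gol10} states that if $X_1,\dots,X_m$ are independent and identically distributed with mean zero and variance one, then $|\E f(m^{-1/2}\sum_iX_i)-\E f(Z)|\le m^{-1/2}\E|X_1|^3$ for every $1$-Lipschitz $f$. Hence, uniformly in $t\in\reals$ and $m$,
\begin{equation}\label{eq:clt}
\E\big(m-t\sqrt{2m}-\|z\|_2^2\big)_+=\sqrt{2m}\,\E(Z-t)_++O(1).
\end{equation}
Since $\E(Z-t)_+\sim\phi(t)/t^2$ as $t\to\infty$, taking $t=c\sqrt{2\log\log N}$ with $c>0$ fixed gives
\begin{equation}\label{eq:clt-c}
\E\big(m-cd^*-\|z\|_2^2\big)_+=\frac{(1+o(1))\sqrt{m/\pi}}{2c^2(\log N)^{c^2}\log\log N}+O(1).
\end{equation}

\subsection{Geometric tools}

The restricted isometry constant $\delta_k(A)$ is the least $\delta$ such that $|\|Av\|_2^2-\|v\|_2^2|\le\delta\|v\|_2^2$ for all $v\in\Sigma_k^N$. It controls general vectors through the following well-known estimate.

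\begin{lem}\label{lem:rip}
Let $\tn v:=\|v\|_2+\|v\|_1/\sqrt k$. For all $v,w\in\reals^N$,
\[
|\ip{(A^TA-I)v,w}|\le\delta_{2k}(A)\,\tn v\,\tn w .
\]
\end{lem}

Our upper bounds hold for the following class of deterministic matrices.

\begin{defn}[Regular sequence]\label{def:regular}
A sequence $A=A(N)\in\reals^{m\times N}$ is \emph{regular} if
\begin{enumerate}
\item[(i)] $\delta_k(A)\to0$ for every sequence of integers $1\le k\le N$ with $H(k)=o(m)$;
\item[(ii)] $A$ has rank $m$, and $\log(1+\|A^\dagger\|)=o(m)$.
\end{enumerate}
\end{defn}

The identity matrices form a regular sequence, so the denoising problem of~\cite{BPY21} is included. Following~\cite{BPY22}, call $A$ a \emph{normalized $K$-subgaussian matrix} if the rows of $\sqrt m\,A$ are independent and isotropic, with subgaussian norm at most $K$. We keep $K$ fixed.

\begin{prop}[Random matrices]\label{prop:random}
Let $A$ be normalized $K$-subgaussian, with $\log N=o(m)$. There are sets $\mathcal A_N$ with $\Prob(A\in\mathcal A_N)\to1$ such that every sequence of matrices chosen from them satisfies (i), and in particular $\alpha\to1$. If the entries of $\sqrt m\,A$ are independent copies of a fixed centred subgaussian variable of variance one, the sets can be chosen so that every such sequence is regular.
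\end{prop}

\begin{rmk}
Condition (ii) is not automatic for normalized $K$-subgaussian matrices, and an upper bound needs some condition of this kind. Multiply the rows of a Gaussian matrix by independent variables uniform on $\{0,\sqrt2\}$. The rows remain isotropic and subgaussian. But once one of them vanishes, {\bp} is infeasible with positive probability for every $\sigma$.
\end{rmk}

\subsection{Thresholding lemma}

In this subsection $A$ is any matrix of rank $m$, $x_0\in\reals^N$ is arbitrary, and $\sigma>0$. We first record the optimality conditions. For $r\in\reals^m$ let
\[
Q(r):=\big\{x\in\reals^N:(A^Tr)_jx_j=\|A^Tr\|_\infty|x_j|\text{ for all }j\big\}.
\]

\begin{lem}[Optimality conditions]\label{lem:kkt}
\leavevmode
\begin{enumerate}
\item[(a)] If $r=y-Ax$ has norm $\sigma$ and $x\in Q(r)$, then the solution set of {\bp} is $Q(r)\cap(x+\ker A)$.
\item[(b)] All solutions have the same residual $r$ and lie in $Q(r)$. If $\|y\|_2\le\sigma$ the only solution is $0$. Otherwise $\|r\|_2=\sigma$.
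\end{enumerate}
\end{lem}

Let $\xi=\xi(y)$ be the lexicographically smallest solution. Both $\xi$ and the farthest solution, with ties broken lexicographically, are semialgebraic and hence measurable in $y$. They have moments of all orders, because every solution has $\ell_1$ norm at most $\|A^\dagger y\|_1$. By our convention, $\tilde R(\sigma;x_0,A,1)\ge\E\|\xi-x_0\|_2^2$.

\begin{lem}[Thresholding lemma]\label{lem:threshold}
Suppose $a_j>0$ and let $Z_j:=g_j/a_j$. There are random variables $\theta_j^+,\theta_j^-\in(-\infty,\infty]$, independent of the standard normal variable $Z_j$, such that
\[
(\xi_j)_+=a_j^{-1}(Z_j-\theta_j^+)_+,\qquad(\xi_j)_-=a_j^{-1}(-Z_j-\theta_j^-)_+ .
\]
\end{lem}

To state its consequences, define for $0\le t<4N$
\[
\Psi_N(t):=2N\E(Z-\theta)_+^2,\qquad\text{where }\bar\Phi(\theta)=\frac t{4N}.
\]
This function is increasing, with $\Psi_N(0)=0$. As $\theta\to\infty$ one has $\E(Z-\theta)_+^2\sim2\bar\Phi(\theta)/\theta^2$ and $\theta^2\sim2\log(1/\bar\Phi(\theta))$. Therefore
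\begin{equation}\label{eq:Psi}
\Psi_N(t)=(1+o(1))\,\Gamma(t)\qquad\text{as }t/N\to0 .
\end{equation}

\begin{coro}\label{cor:stein}
\leavevmode
\begin{enumerate}
\item[(a)] If $\psi$ is odd and $C^1$ with bounded derivative, then for each $j$,
\[
\E[g_j\psi(\xi_j)]=\E[\psi'(\xi_j)\one\{\xi_j\ne0\}].
\]
\item[(b)] For each fixed $T\subseteq[N]$, $\ \E\|\xi_{T^c}\|_2^2\ge\alpha^{-2}\,\Psi_N\big((d-2|T|)_+\big)$.
\end{enumerate}
\end{coro}

\section{Analysis of {\bp}}\label{sec:analysis}

We first give two non-asymptotic lower bounds that need no randomness or isometry property of $A$. We then state the risk curve and the minimax risk.

\subsection{Underconstrained parameter instability}

When $\sigma>\|z\|_2$, the program uses the slack in its constraint to shrink the signal. The next lemma gives a pointwise form of this effect.

\begin{lem}[Underconstrained {\bp}]\label{lem:uc}
Let $A$ have rank $m$, and let $x_0=M\one_T$ with $M>0$ and $T\ne\emptyset$. Let $\beta\ge1$ satisfy $\|A\one_T\|_2\le\beta\sqrt{|T|}$. There is a standard normal variable $Z$ such that every solution $x_0+h$ satisfies
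\[
\beta\|h_T\|_2+|Z|\ge\min\{\sqrt{D_-},M\}.
\]
\end{lem}

\subsection{Overconstrained parameter instability}

When $\sigma^2<m$, the program must fit part of the noise. The cost of doing so adds to the error that every estimator incurs.

\begin{lem}[Overconstrained {\bp}]\label{lem:oc}
Let $A\in\reals^{m\times N}$ be non-zero, $n:=\lfloor N/s\rfloor$ and $\eps\in(0,1)$. For every $\sigma>0$,
\[
\alpha^2S(\sigma)\ge\big(1-n^{-\eps^2/2}\big)\big[2(1-\eps)^2s\log n+\Psi_N(d)\big].
\]
\end{lem}

\subsection{The risk curve}

For regular matrices, these effects account for the whole risk.

\begin{thm}[{\bp} risk curve]\label{thm:curve}
Let $A$ be a regular sequence and suppose $H(s)=o(m)$. Let $\sigma=\sigma(N)>0$ be such that $d=(m-\sigma^2)_+$ satisfies
\begin{equation}\label{eq:range}
\min\{H(d),\,d^2/R_0\}=o(m).
\end{equation}
Then $S(\sigma)\sim\rho$, where
\[
\rho:=\E\max\big\{2s\log(N/s),\ \sigma^2-\|z\|_2^2\big\}+\frac d{2\log(N/d)}
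=\E\max\{R_0,D_-\}+\Gamma(d).
\]
\end{thm}

Condition \eqref{eq:range} places no upper limit on $\sigma$. If $m/N$ is bounded away from zero, it says only that $\sigma\ge(1-o(1))\sqrt m$. Smaller values of $\sigma$ are still covered by the lower bound of Lemma~\ref{lem:oc}.

\subsection{Minimax risk}

The main result follows. Recall the notation \eqref{eq:R0R1}.

\begin{thm}[{\bp} minimax risk]\label{thm:minimax}
\leavevmode
\begin{enumerate}
\item[(a)] Let $A\in\reals^{m\times N}$ be any sequence of matrices with $\alpha\le1+o(1)$. If $N/s\to\infty$, then
\[
\inf_{\sigma>0}S(\sigma)\ge(1-o(1))(R_0+R_1).
\]
\item[(b)] For the same matrices, if $R_1\to\infty$, then the one-sparse signal $x_0=\sqrt m\,e_1$ satisfies
\[
\inf_{\sigma>0}\tilde R(\sigma;x_0,A,1)\ge(1-o(1))R_1 .
\]
\item[(c)] If $A$ is a regular sequence and $H(s)=o(m)$, then
\[
\inf_{\sigma>0}S(\sigma)\sim S(\sigma^*)\sim R_0+R_1 .
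\]
\end{enumerate}
\end{thm}

\begin{rmk}
For regular matrices with $R_0=o(R_1)$, parts (b) and (c) show that the maximin risk $\sup_x\inf_\sigma\tilde R$ is also asymptotic to $R_1$. Letting $\sigma$ depend on the signal therefore does not improve the worst case.
\end{rmk}

\section{Proofs}\label{sec:proofs}

If $A$ has rank less than $m$, then $\operatorname{dist}(z,\operatorname{range}A)>\sigma$ with positive probability. The risk is then infinite and all our lower bounds hold. We therefore assume that $A$ has rank $m$, except in the proof of Proposition~\ref{prop:random}.

\subsection{Proofs for the geometric tools}

\begin{proof}[Proof of Lemma~\ref{lem:rip}]
Order the entries of $v$ by decreasing magnitude and split them into consecutive blocks $v^{(1)},v^{(2)},\dots$ of size $k$, the last possibly smaller. Then $\|v^{(i+1)}\|_2\le\|v^{(i)}\|_1/\sqrt k$, so $\sum_i\|v^{(i)}\|_2\le\tn v$. Do the same for $w$. Principal submatrices of $A^TA-I$ of order at most $2k$ have norm at most $\delta_{2k}$, so $|\ip{(A^TA-I)v^{(i)},w^{(j)}}|\le\delta_{2k}\|v^{(i)}\|_2\|w^{(j)}\|_2$. Sum over $i$ and $j$.
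\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
By~\cite[Theorem~9.6]{FR13}, for $\delta,\eps\in(0,1)$ one has $\delta_k(A)\le\delta$ with probability at least $1-\eps$ whenever $m\ge C_K\delta^{-2}(H(k)+\log(2/\eps))$. Take $\eps=2N^{-2}$, note that $\log N\le H(k)$, and apply a union bound over $k$. With probability at least $1-2/N$, we get $\delta_k(A)\le\sqrt{3C_KH(k)/m}$ for all $k$ for which the right side is less than one. This gives (i), and $|\alpha^2-1|\le\delta_1\to0$.

For independent and identically distributed entries, \cite[Theorem~1.1]{RV09} states that the least singular value of $\sqrt m\,A^T$ exceeds $t(\sqrt N-\sqrt{m-1})$ with probability at least $1-(Ct)^{N-m+1}-e^{-cN}$. Here $t>0$ is arbitrary, and $C,c>0$ depend only on the subgaussian norm. With $t=1/N$ we obtain rank $m$ and $\|A^\dagger\|\le2N^2$, with probability tending to one. This gives (ii).
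\end{proof}

\subsection{Proofs for the thresholding lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
(a) Let $\lambda:=\|A^Tr\|_\infty$, which is positive because $A^T$ is injective. For any feasible $x'$,
\[
\lambda\|x'\|_1\ge\ip{r,Ax'}=\ip{r,y}-\ip{r,y-Ax'}\ge\ip{r,y}-\sigma^2=\ip{r,Ax}=\lambda\|x\|_1 .
\]
Equality holds throughout exactly when $x'\in Q(r)$ and $y-Ax'=r$.

(b) The case $\|y\|_2\le\sigma$ is clear. Otherwise let $x\ne0$ be a solution, with residual $r$. The point $A^\dagger y$ is strictly feasible. So there is $\mu\ge0$ such that $\mu A^Tr$ is a subgradient of $\|\cdot\|_1$ at $x$ and $\mu(\|r\|_2-\sigma)=0$. Subgradients at $x\ne0$ have $\ell_\infty$ norm one. Hence $\mu>0$, $\|r\|_2=\sigma$ and $x\in Q(r)$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
We treat the positive part. The negative part is handled in the same way, with $-A_j$ and $-e_j$ in place of $A_j$ and $e_j$.

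\noindent\textbf{Step 1: Moving the data along a column.} We claim that if $\xi_j(y)>0$, then
\begin{equation}\label{eq:slide}
\xi(y+tA_j)=\xi(y)+te_j\qquad\text{for all }t\ge-\xi_j(y).
\end{equation}
Let $x:=\xi(y)$, with residual $r$, and let $x':=x+te_j$. Since $x\ne0$, we have $\|r\|_2=\sigma$. The set $Q(r)$ is a product $\prod_iQ_i$, where each $Q_i$ is $\{0\}$, $[0,\infty)$ or $(-\infty,0]$, and $Q_j=[0,\infty)$. Thus $x'\in Q(r)$, and $x'$ has residual $r$ for the data $y+tA_j$. By Lemma~\ref{lem:kkt}(a), the solution set for these data is $Q(r)\cap(x'+\ker A)$.

Suppose this set contains $x'+v$, where the first non-zero entry of $v$ is negative. If $x_i=0$ then $x_i'=0$, and so $v_i\in Q_i$. It follows that $x+\eps v\in Q(r)$ for all small $\eps>0$. Since $v\in\ker A$, this is a solution for the data $y$ that precedes $x$ lexicographically, a contradiction. This proves \eqref{eq:slide}.

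\noindent\textbf{Step 2: Conditioning.} Write $z=z^\perp+Z_jA_j/a_j$, where $z^\perp$ is independent of $Z_j$. Fix $z^\perp$ and let
\[
f(t):=\big(\xi_j(Ax_0+z^\perp+tA_j/a_j)\big)_+ .
\]
If $f$ vanishes identically, put $\theta:=\infty$. Otherwise choose $t_0$ with $f(t_0)>0$ and put $\theta:=t_0-a_jf(t_0)$. By \eqref{eq:slide}, $f(t)=(t-\theta)/a_j$ for $t\ge\theta$. If $f(t_1)>0$ for some $t_1<\theta$, then \eqref{eq:slide} applied at $t_1$ would give $f(\theta)>0$, which is false. Hence $f(t)=(t-\theta)_+/a_j$ for all $t$. Finally, $\theta=\inf\{t\in\mathbb Q:f(t)>0\}$ is a measurable function of $z^\perp$. Take $\theta_j^+:=\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stein}]
If $a_j=0$ then $\xi_j=0$. In that case (a) is trivial, and we set $\theta_j^\pm:=\infty$.

(a) For fixed $\theta$ and $a>0$, integration by parts and $\psi(0)=0$ give
\[
\E\big[aZ\,\psi\big((Z-\theta)_+/a\big)\big]=\E\big[\psi'\big((Z-\theta)/a\big)\one\{Z>\theta\}\big].
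\]
Write $\psi(\xi_j)=\psi((\xi_j)_+)-\psi((\xi_j)_-)$. Apply the identity conditionally on $\theta_j^\pm$, with $Z=\pm Z_j$, and add the two results, using that $\psi'$ is even.

(b) Let $\|\cdot\|_0$ count non-zero entries. Part (a) with $\psi(t)=t$, together with \eqref{eq:feasible}, gives
\[
\E\|\xi\|_0=\E\ip{g,\xi}=\E\ip{g,\xi-x_0}\ge\tfrac12\E D=\tfrac12(m-\sigma^2).
\]
Hence $2\E\|\xi_{T^c}\|_0\ge(d-2|T|)_+$. Define $\chi$ on $[0,1)$ by $\chi(\bar\Phi(\theta)):=\E(Z-\theta)_+^2$. It is continuous, and
\[
\chi'(\bar\Phi(\theta))=\frac{2\E(Z-\theta)_+}{\phi(\theta)}=2\int_0^\infty te^{-\theta t-t^2/2}\,dt .
\]
The right side decreases in $\theta$, so $\chi$ is convex. Let $p_j^\pm:=\bar\Phi(\theta_j^\pm)$ for $j\notin T$, and $p_j^\pm:=0$ for $j\in T$. By Lemma~\ref{lem:threshold}, the expectations of these $2N$ variables sum to $\E\|\xi_{T^c}\|_0$. The same lemma and Jensen's inequality give
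\[
\alpha^2\E\|\xi_{T^c}\|_2^2\ge\sum_{j,\pm}\E\chi(p_j^\pm)\ge2N\chi\Big(\frac{\E\|\xi_{T^c}\|_0}{2N}\Big)=\Psi_N\big(2\E\|\xi_{T^c}\|_0\big).
\]
The claim follows because $\Psi_N$ is increasing.
\end{proof}

\subsection{Proofs for parameter instability}

\begin{proof}[Proof of Lemma~\ref{lem:uc}]
Choose a standard normal $Z$ with $\ip{z,A\one_T}=\|A\one_T\|_2Z$. Let $x=x_0+h$ be a solution. If $x=0$ then $\|h_T\|_2\ge M$, and if $D\ge0$ there is nothing to prove. Assume $x\ne0$ and $D<0$.

Then $x_0$ is feasible, so $w:=\|x_0\|_1-\|x\|_1$ satisfies $0\le w\le\|h_T\|_1$. The vector $x':=(M-w/|T|)\one_T$ has the same $\ell_1$ norm as $x$. It is either infeasible or a solution, and in both cases $\|y-Ax'\|_2\ge\sigma$ by Lemma~\ref{lem:kkt}(b). Put $t:=w\|A\one_T\|_2/|T|\le\beta\|h_T\|_2$. Expanding $\|y-Ax'\|_2^2$ gives
\[
D_-\le2tZ+t^2\le(t+|Z|)^2 .\qedhere
\]
\end{proof}

For Lemma~\ref{lem:oc} we use a prior under which no estimator is appreciably correlated with the signal. The squared norm of the estimator then adds to its error.

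\begin{lem}\label{lem:bayes}
Suppose $\alpha\le1$. Let $n:=\lfloor N/s\rfloor$, $\eps\in(0,1)$ and $\nu:=(1-\eps)\sqrt{2\log n}$. Take $s$ disjoint blocks of $n$ indices, draw one index $J_i$ uniformly from each, independently of one another and of $z$, and let $x_0:=\nu\sum_ie_{J_i}$. Every square-integrable estimator $f=f(y)$ satisfies
\[
\E\|f-x_0\|_2^2\ge\big(1-n^{-\eps^2/2}\big)\big(s\nu^2+\E\|f\|_2^2\big),
\]
where the expectations are over both $x_0$ and $z$.
\end{lem}

\begin{proof}
Let $\bar x:=\E[x_0\mid y]$, and fix a block $i$. Given the indices drawn from the other blocks, observing $y$ is equivalent to observing $y':=\nu A_{J_i}+z$. For $j$ in block $i$, put $L_j(v):=\exp(\nu\ip{A_j,v}-\nu^2a_j^2/2)$. The law of $y'$ has density $n^{-1}\sum_jL_j$ with respect to the law of $z$, and the posterior probabilities of $J_i$ are $\pi_j=L_j(y')/\sum_lL_l(y')$. With $p:=1/(1-\eps)$,
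\[
\E\sum_j\pi_j^2\le\E\max_j\pi_j=\frac1n\E\max_jL_j(z)\le\frac1n\Big(\sum_j\E L_j(z)^p\Big)^{1/p}\le n^{1/p-1}e^{(p-1)\nu^2/2}=n^{-\eps^2}.
\]
By the conditional Jensen inequality, the restriction of $\bar x$ to block $i$ has expected squared norm at most $\nu^2\E\sum_j\pi_j^2$. Summing over blocks gives $\E\|\bar x\|_2^2\le s\nu^2n^{-\eps^2}$. By Cauchy--Schwarz,
\[
2\E\ip{f,x_0}=2\E\ip{f,\bar x}\le n^{-\eps^2/2}\big(s\nu^2+\E\|f\|_2^2\big).
\]
Now expand $\E\|f-x_0\|_2^2$, using $\|x_0\|_2^2=s\nu^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oc}]
Replacing $A$ by $A/\alpha$ multiplies $S(\sigma)$ by $\alpha^2$, so assume $\alpha=1$. Corollary~\ref{cor:stein}(b) with $T=\emptyset$ gives $\E_z\|\xi\|_2^2\ge\Psi_N(d)$ for every signal. Apply Lemma~\ref{lem:bayes} with $f=\xi$, and bound the average risk by the worst-case risk.
\end{proof}

\subsection{Proofs for the risk curve}

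The hypotheses of Theorem~\ref{thm:curve} hold throughout this subsection, and $N$ is large. They imply $N/s\to\infty$, $\log N=o(m)$, $R_0=o(m)$ and $d=o(m)$. Also $\rho\ge R_0$, so $\rho\to\infty$ and $s=o(\rho)$.

\subsubsection{Preliminaries}
Define
\[
u:=s+d+\sqrt{2m},\qquad\Lambda:=\sqrt{2\log(N/u)},\qquad\kappa:=\log\big(N(1+\|A^\dagger\|)\big).
\]
Then $u=o(m)$, $\Lambda\to\infty$ and $\kappa=o(m)$. Since $D\le\|z\|_2^2-m+d$, we have
\begin{equation}\label{eq:Dmoments}
\E D_+\le u,\qquad\E D_+^2\le d^2+2m .
\end{equation}
The next two lemmas only compare deterministic quantities.

\begin{lem}\label{lem:scales}
One has $u/\Lambda^2=\Gamma(d)+o(\rho)$, $\ \Gamma((d-2s)_+)=\Gamma(d)+o(\rho)$, and $0\le R_0-s\Lambda^2=o(\rho)$.
\end{lem}

\begin{proof}
We first show that $\sqrt m/\Lambda^2=o(\rho)$. Fix $t\ge1$. If $s\ge\sqrt m$ then $\rho\ge\sqrt m$. If $d\le t\sqrt m$ then $\rho\ge\E D_-\ge c_t\sqrt m$ for some $c_t>0$, by \eqref{eq:clt}. In the remaining case $u\le4d$, so $\rho\ge\Gamma(d)\ge d/(2\Lambda^2)\ge t\sqrt m/(2\Lambda^2)$. Thus $\limsup\sqrt m/(\Lambda^2\rho)\le2/t$, and $t$ is arbitrary.

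On $(0,u]$ we have $0\le\Gamma'\le2/\Lambda^2$. So the values of $\Gamma$ at $(d-2s)_+$, $d$ and $u$ differ by at most $2(3s+\sqrt{2m})/\Lambda^2=o(\rho)$. Since $\Gamma(u)=u/\Lambda^2$, the first two claims follow.

Let $L:=\log(N/s)$, and note that $R_0-s\Lambda^2=2s\log(u/s)\in[0,R_0]$. If $u\le sL^3$, this is at most $3R_0(\log L)/L$. Otherwise $u/\Lambda^2\ge sL^2/2$, so it is at most $R_0\le4u/(L\Lambda^2)$. Both bounds are $o(\rho)$.
\end{proof}

\begin{lem}\label{lem:levels}
There are integers $q\le k\le N/2$ such that
\begin{enumerate}
\item[(a)] $s=o(q)$, $d=o(H(q))$ and $H(2k)=o(m)$;
\item[(b)] $2\log(N/q)\ge(1-o(1))\Lambda^2$;
\item[(c)] $H(q)^2/(m\log m)\to\infty$ and $H(k)^2/(m\kappa)\to\infty$;
\item[(d)] $\E D_+^2=O(k\Lambda^2\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B:=H(s)+d+\sqrt{m\log m}=o(m)$ and $\omega:=\min\{\Lambda,\sqrt{m/B}\}\to\infty$. Let
\[
B':=\omega B+\min\{H(d),d^2/R_0\}+m/R_0+m^{3/4}\kappa^{1/4}=o(m).
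\]
Take $q$ and $k$ to be the least positive integers with $H(q)\ge\omega B$ and $H(k)\ge B'$. Then $s<q\le k$. Because $H(t)/t$ decreases, $H(q)\le2\omega B$, $H(k)\le2B'$, $H(2k)\le4B'$ and $q/s\ge H(q)/H(s)\ge\omega$. This gives $k=o(m)$ and (a). Part (c) follows from $H(q)^2\ge\omega^2m\log m$ and $H(k)^2\ge m\sqrt{m\kappa}$.

Each of the three terms of $B$ is at most $H(u)$; for the third, use $H(\sqrt m)\ge\sqrt m(1+\frac12\log m)$. Hence $q\le H(q)\le6\Lambda H(u)=6\Lambda(1+\Lambda^2/2)u$, which gives (b).

For (d), we have $H(k)=k(1+\Lambda^2/2)+k\log(u/k)\le k\Lambda^2+u$ and $u\le B=o(B')$. So $k\Lambda^2\ge B'/2$, and in particular $m/(k\Lambda^2)\le2R_0$. Moreover, either $H(k)\ge H(d)$, in which case $k\ge d$, or $B'\ge d^2/R_0$. Thus $d^2/(k\Lambda^2)\le\max\{u/\Lambda^2,2R_0\}$. Conclude with \eqref{eq:Dmoments} and Lemma~\ref{lem:scales}.
\end{proof}

Use this $k$ in the norm $\tn\cdot$, and let $\delta:=\delta_{2k}(A)$. By regularity $\delta\to0$, and we assume $\delta\le1/36$. Fix $\eps\in(0,1/2)$ and put $\Lambda_\eps:=(1-\eps)\Lambda$. Let $x_0\in\Sigma_s^N$ be supported in a set $T$ of size $s$. Error terms below may depend on $\eps$, but they are uniform in $x_0$.

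\subsubsection{Controlling the multiplier}
Let $r$ be the common residual of all solutions, and let $\lambda:=\|A^Tr\|_\infty$. We show that the event
\[
\mathcal B:=\{\|y\|_2>\sigma,\ \lambda<\Lambda_\eps\}
\]
contributes nothing to the risk.

\begin{lem}\label{lem:multiplier}
Let $x_0+h$ be any measurable choice of solution, and let $W:=(\|h_{T^c}\|_1-\|h_T\|_1)_+$. Then
\begin{gather}
\E\big[(\|h\|_2^2+W^2+R_0)\one_{\mathcal B}\big]=o(1),\label{eq:bad}\\
\E W\le\frac u{2\Lambda_\eps}+o(1),\qquad\E\tn h^2\le18\E\|h\|_2^2+O(\rho).\label{eq:W}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1: Deterministic bounds.} We have $\|h\|_1\le2\sqrt s\|h\|_2+W$, and $\|h\|_2\le\|Ah\|_2+\tn h/6$ by Lemma~\ref{lem:rip}. Also $x_0+A^\dagger z$ is feasible, so $\|x_0+h\|_1\le\|x_0\|_1+\|A^\dagger z\|_1$. These facts give
\begin{equation}\label{eq:det1}
\tn h\le3\|h\|_2+W/\sqrt k,\qquad\|h\|_2\le2\|Ah\|_2+W,\qquad W\le\|A^\dagger z\|_1 .
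\end{equation}
If $\|y\|_2\le\sigma$, then $h=-x_0$ and $W=0$. If $\|y\|_2>\sigma$, then Lemma~\ref{lem:kkt} and $z=r+Ah$ give
\[
D=\|Ah\|_2^2+2\ip{A^Tr,h}\ge\|Ah\|_2^2+2\lambda(\|h_{T^c}\|_1-\|h_T\|_1).
\]
When $W>0$ this says $\|Ah\|_2^2+2\lambda W\le D$. When $W=0$ it gives $\|Ah\|_2^2\le D+4\lambda\sqrt s\|Ah\|_2$, by \eqref{eq:det1}. Therefore, on $\{\|y\|_2>\sigma\}$,
\begin{equation}\label{eq:det2}
W\le\frac{D_+}{2\lambda},\qquad\|Ah\|_2\le\sqrt{D_+}+4\lambda\sqrt s .
\end{equation}

\noindent\textbf{Step 2: The lower tail of $\lambda$.} Let $l\in\{q,k\}$ and $L_l:=\sqrt{2\log(N/l)}$, so that $L_l\to\infty$ and $lL_l^2\sim2H(l)$. Take $l$ disjoint blocks of $\lfloor N/l\rfloor$ indices. Let $\mathcal V$ consist of the vectors $l^{-1}\sum_ie_{j_i}$ with one index $j_i$ from each block, and let $X:=\max_{v\in\mathcal V}\ip{g,v}$. Each $v\in\mathcal V$ has $\|v\|_1=1$ and $\|Av\|_2^2\le2/l$. Since $\lambda\ge\ip{A^Tr,v}=\ip{g,v}-\ip{Ah,Av}$, \eqref{eq:det2} gives
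\begin{equation}\label{eq:lambda}
\big(1+4\sqrt{2s/l}\big)\lambda\ge X-\sqrt{2D_+/l}\qquad\text{on }\{\|y\|_2>\sigma\}.
\end{equation}
The variable $X$ is the average of the block maxima of $g$, and $\E(g_i-g_j)^2\ge2(1-\delta)$ for $i\ne j$. Applying Sudakov--Fernique in each block gives $\E X\ge(1-o(1))L_l$. Gaussian concentration gives
\[
\Prob(X<\E X-\eps L_l/8)\le\exp(-\eps^2lL_l^2/256).
\]
Next, $\sqrt{2D_+/l}>\eps L_l/8$ requires $\|z\|_2^2-m>\eps^2lL_l^2/128-d$. We bound the probability of this by \eqref{eq:chi-tail}, using $d=o(H(l))$ and $H(l)=o(m)$. Since $s=o(l)$, \eqref{eq:lambda} now shows that for some $c_\eps>0$,
\[
\Prob\big(\|y\|_2>\sigma,\ \lambda<(1-\eps/2)L_l\big)\le2\exp\big(-c_\eps H(l)^2/m\big).
\]
Let $\mathcal B':=\{\|y\|_2>\sigma,\ \lambda<1\}$. Take $l=q$ for $\mathcal B$ and $l=k$ for $\mathcal B'$. By Lemma~\ref{lem:levels}(b),(c), for every fixed $C$,
\begin{equation}\label{eq:badprob}
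m^C\,\Prob(\mathcal B)\to0,\qquad e^{C\kappa}\,\Prob(\mathcal B')\to0 .
\end{equation}

\noindent\textbf{Step 3: Expectations.} On $\mathcal B$, \eqref{eq:det1} and \eqref{eq:det2} give
\[
\|Ah\|_2\le\|z\|_2+4\sqrt{R_0},\qquad W\le\|z\|_2^2+e^\kappa\|z\|_2\one_{\mathcal B'} .
\]
By \eqref{eq:det1} and Cauchy--Schwarz, the left side of \eqref{eq:bad} is therefore
\[
O\big(m^2\,\Prob(\mathcal B)^{1/2}+me^{2\kappa}\,\Prob(\mathcal B')^{1/2}\big).
\]
This tends to zero by \eqref{eq:badprob}, since $m\le e^\kappa$. Outside $\mathcal B$ we have $W\le D_+/(2\Lambda_\eps)$. With \eqref{eq:Dmoments} this gives the bound on $\E W$. With Lemma~\ref{lem:levels}(d) it gives $\E W^2/k=O(\rho)$, and the bound on $\E\tn h^2$ follows from \eqref{eq:det1}.
\end{proof}

\subsubsection{Matching upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $h:=\xi-x_0$, $\mathcal R:=\E\|h\|_2^2<\infty$ and $b:=(A^TA-I)h$. Then
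\begin{equation}\label{eq:decomp}
g=A^Tr+h+b,\qquad(A^Tr)_jh_j=\lambda|h_j|\quad\text{for }j\notin T .
\end{equation}
By \eqref{eq:W}, $\delta\E\tn h^2=o(\mathcal R+\rho)$. By Lemma~\ref{lem:rip}, $\|b_T\|_2\le2\delta\tn h$, because $\tn v\le2\|v\|_2$ for $v$ supported in $T$.

\noindent\textbf{Step 1: The error off the support.} Let
\[
\psi(t):=\frac{t|t|}{\Lambda_\eps+|t|},\qquad\text{so that}\qquad|\psi(t)|\le|t|,\quad0\le\psi'(t)\le\min\Big\{1,\frac{2|t|}{\Lambda_\eps}\Big\}.
\]
Put $v_j:=\psi(h_j)$ for $j\notin T$, and $v_j:=0$ for $j\in T$. Then $\tn v\le\tn h$. Outside $\mathcal B$, either $\lambda\ge\Lambda_\eps$ or $h_{T^c}=0$. So \eqref{eq:decomp} and Lemma~\ref{lem:rip} give
\[
\ip{g,v}=\sum_{j\notin T}\frac{\lambda+|h_j|}{\Lambda_\eps+|h_j|}\,h_j^2+\ip{b,v}\ge\|h_{T^c}\|_2^2\one_{\mathcal B^c}-\delta\tn h^2 .
\]
On the other hand, $h_j=\xi_j$ for $j\notin T$, so Corollary~\ref{cor:stein}(a) gives
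\[
\E\ip{g,v}\le\frac2{\Lambda_\eps}\E\|h_{T^c}\|_1\le\frac2{\Lambda_\eps}\big(\sqrt{s\mathcal R}+\E W\big).
\]
Combine these with \eqref{eq:bad}, \eqref{eq:W} and Lemma~\ref{lem:scales} to obtain
\begin{equation}\label{eq:off}
\E\|h_{T^c}\|_2^2\le\frac u{\Lambda_\eps^2}+o(\mathcal R+\rho)=\frac{\Gamma(d)}{(1-\eps)^2}+o(\mathcal R+\rho).
\end{equation}

\noindent\textbf{Step 2: The error on the support.} Define
\[
\lambda_0:=(1+\eps)\sqrt{2\log(N/s)},\qquad
G^2:=\|g_T\|_2^2+\sum_{j\notin T}(|g_j|-\lambda_0)_+^2,\qquad
Y:=G\|h\|_2+\delta\tn h^2 .
\]
For $t\ge0$ we have $\E(|Z|-t)_+^2=2\int_0^\infty w^2\phi(t+w)\,dw\le e^{-t^2/2}$. Since $a_j^2\le1+\delta\le\min\{2,(1+\eps)^2\}$, it follows that $\E G^2\le4s=o(\rho)$. Hence $\E Y=o(\mathcal R+\rho)$.

If $\lambda\le(1+\eps)\lambda_0$, then restricting \eqref{eq:decomp} to $T$ gives
\[
\|h_T\|_2\le(1+\eps)^2\sqrt{R_0}+G+2\delta\tn h .
\]
Suppose instead that $\lambda>(1+\eps)\lambda_0$. By Cauchy--Schwarz, both $\ip{g,h}$ and $\ip{g,h_{T^c}}$ are at most $\lambda_0\|h_{T^c}\|_1+G\|h\|_2$. By \eqref{eq:decomp} and Lemma~\ref{lem:rip}, $\ip{g,h_{T^c}}\ge\lambda\|h_{T^c}\|_1-\delta\tn h^2$. Comparing these gives $\eps\lambda_0\|h_{T^c}\|_1\le Y$. Then Lemma~\ref{lem:rip} and \eqref{eq:feasible} yield
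\[
\|h\|_2^2\le D_-+2\ip{g,h}+\delta\tn h^2\le D_-+4Y/\eps .
\]
In both cases,
\[
\|h_T\|_2\le(1+\eps)^2\sqrt{\max\{R_0,D_-\}}+G+2\delta\tn h+2\sqrt{Y/\eps}.
\]
The last three terms have second moment $o(\mathcal R+\rho)$. By Minkowski's inequality,
\begin{equation}\label{eq:on}
\E\|h_T\|_2^2\le(1+\eps)^4\E\max\{R_0,D_-\}+o(\mathcal R+\rho).
\end{equation}
Adding \eqref{eq:off} and \eqref{eq:on}, and absorbing the $o(\mathcal R)$ term, gives $\mathcal R\le((1-\eps)^{-4}+o(1))\rho$.

\noindent\textbf{Step 3: The farthest solution.} Let $x_0+h'$ be the farthest solution, and let $\mathcal R':=\E\|h'\|_2^2<\infty$. Since $A(h'-h)=0$, Lemma~\ref{lem:rip} gives $\|h'-h\|_2^2\le2\delta(\tn h^2+\tn{h'}^2)$. Applying \eqref{eq:W} to both solutions, $\E\|h'-h\|_2^2=o(\mathcal R'+\rho)$. By Minkowski's inequality, $\mathcal R'\le\mathcal R+o(\rho)$. All estimates were uniform in $x_0$, and $\eps$ is arbitrary. Hence $\limsup S(\sigma)/\rho\le1$.

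\noindent\textbf{Step 4: The lower bound.} By \eqref{eq:det1}, $\|h\|_2\le U:=2(\|z\|_2+\sigma)+\|A^\dagger z\|_1$, and $U$ does not depend on the signal. For each $N$, choose $M\ge\sigma$ so large that $R_0\,\Prob(U\ge M)\le1$, and take $x_0=M\one_T$.

Since $\sqrt{D_-}\le\sigma\le M$, Lemma~\ref{lem:uc} gives $\sqrt{1+\delta}\,\|h_T\|_2\ge\sqrt{D_-}-|Z|$. On $\{U<M\}\setminus\mathcal B$, we have $\xi_j>0$ for all $j\in T$. On this event, therefore, $(A^Tr)_T=\lambda\one_T$ with $\lambda\ge\Lambda_\eps$, and \eqref{eq:decomp} gives $\|h_T\|_2\ge\sqrt s\Lambda_\eps-G-2\delta\tn h$. Since $s\Lambda^2\le R_0$, for every $z$ we have
\[
\sqrt{1+\delta}\,\|h_T\|_2\ge(1-\eps)\sqrt{\max\{s\Lambda^2,D_-\}}-|Z|-G-2\delta\tn h-\sqrt{R_0}\,\one_{\mathcal B\cup\{U\ge M\}} .
\]
The subtracted terms have second moment $o(\rho)$, by \eqref{eq:bad} and $\mathcal R=O(\rho)$. Minkowski's inequality and Lemma~\ref{lem:scales} give
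\[
\E\|h_T\|_2^2\ge(1-\eps)^2\E\max\{R_0,D_-\}-o(\rho).
\]
By Corollary~\ref{cor:stein}(b), \eqref{eq:Psi} and Lemma~\ref{lem:scales},
\[
\E\|h_{T^c}\|_2^2\ge(1+\delta)^{-1}\Psi_N\big((d-2s)_+\big)=\Gamma(d)-o(\rho).
\]
Add the two bounds and let $\eps\to0$ to get $\liminf S(\sigma)/\rho\ge1$.
\end{proof}

\subsection{Proofs for the minimax risk}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Since $m\le N$, we have $\frac12\log N\le\log(N/\sqrt m)\le\log N$. So for fixed $c>0$, $\log(N/(cd^*))\sim\log(N/\sqrt m)$, and \eqref{eq:Psi} gives
\begin{equation}\label{eq:cR1}
\Psi_N(cd^*)\sim\Gamma(cd^*)\sim cR_1 .
\end{equation}
Fix $\eps\in(0,1)$ and let $d_\eps:=(1-\eps)d^*$. If $d<d_\eps$, then \eqref{eq:clt-c} and $1-(1-\eps)^2>\eps$ give, for large $N$,
\[
\E\min\{D_-,m\}\ge\E(m-d_\eps-\|z\|_2^2)_+\ge R_1(\log N)^\eps-O(1).
\]
Apply Lemma~\ref{lem:uc} with $T=\{1\}$, $M=\sqrt m$ and $\beta=\max\{1,\alpha\}$. Squaring and taking expectations gives, uniformly over these $\sigma$,
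\begin{equation}\label{eq:toolarge}
\tilde R(\sigma;\sqrt m\,e_1,A,1)\ge\tfrac13R_1(\log N)^\eps-O(1)\qquad\text{whenever }d<d_\eps .
\end{equation}

(a) By Lemma~\ref{lem:oc}, uniformly in $\sigma$,
\[
S(\sigma)\ge(1-o(1))\big[(1-\eps)^2R_0+\Psi_N(d)\big].
\]
If $d\ge d_\eps$ or $R_1\le\eps R_0$, this is at least $(1-o(1))(1-\eps)^3(R_0+R_1)$, by \eqref{eq:cR1}. In the remaining case, $d<d_\eps$ and $R_1>\eps(R_0+R_1)/2$. Since $R_0\to\infty$, \eqref{eq:toolarge} then gives $S(\sigma)\ge R_0+R_1$ for large $N$. Let $\eps\to0$.

(b) For $d<d_\eps$, use \eqref{eq:toolarge}. For $d\ge d_\eps$, Corollary~\ref{cor:stein}(b) with $T=\{1\}$ bounds the risk below by $\alpha^{-2}\Psi_N(d_\eps-2)\ge(1-\eps-o(1))R_1$. Let $\eps\to0$.

(c) Here $\log N\le H(s)=o(m)$, so $\alpha\to1$ and $d^*=o(m)$. Also $N/s\to\infty$, so (a) applies. It remains to bound $S(\sigma^*)$ from above. For large $N$ we have $R_0\ge H(s)\ge\log N$, and hence
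\[
(d^*)^2/R_0\le4m\log\log N/\log N=o(m).
\]
Thus \eqref{eq:range} holds. By Theorem~\ref{thm:curve}, \eqref{eq:cR1}, and \eqref{eq:clt-c} with $c=1$,
\[
S(\sigma^*)\le(1+o(1))\big[R_0+\E(m-d^*-\|z\|_2^2)_++\Gamma(d^*)\big]=(1+o(1))(R_0+R_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:simple-minimax}--\ref{thm:simple-sensitivity}]
A limit that holds along every sequence chosen from the sets $\mathcal A_N$ of Proposition~\ref{prop:random} holds uniformly on these sets, and hence in probability. So it suffices to consider regular sequences. Theorem~\ref{thm:simple-minimax} is then Theorem~\ref{thm:minimax}(c).

The ratio in Theorem~\ref{thm:simple-critical} is asymptotic to $1+R_1/R_0$. If $s\le N^{2/3}$, then $R_1/R_0$ lies between two absolute constant multiples of $s^*/s$. If $s>N^{2/3}$, both $R_1/R_0$ and $s^*/s$ are $o(1)$. This proves the claims about the ratio. Lemma~\ref{lem:bayes}, applied to $A/\alpha$, shows that every estimator has worst-case risk at least $(1-o(1))R_0$, which proves the last claim.

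In Theorem~\ref{thm:simple-sensitivity} we have $R_0=o(R_1)$, and $d=cd^*$ satisfies \eqref{eq:range} as above. Theorem~\ref{thm:curve} and \eqref{eq:cR1} give
\[
S(\sigma)\sim\E(m-cd^*-\|z\|_2^2)_++(c+o(1))R_1 .
\]
Evaluate the first term by \eqref{eq:clt} if $c=0$, and by \eqref{eq:clt-c} if $c>0$. It dominates $R_1$ when $c<1$, and it is $o(R_1)$ when $c\ge1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Fixing the residual of an $\ell_1$ program in advance adds $\sqrt{m\log\log N}/\log(N/\sqrt m)$ to the minimax risk $2s\log(N/s)$. No matrix with normalized columns reduces this sum to leading order, and regular matrices attain it at $\sigma^2=\eta^2(m-2\sqrt{m\log\log N})$. The suboptimality found in~\cite{BPY22} is thus considerably larger than was known, but it is confined to sparsities below $\sqrt{m\log\log N}/\log^2N$.

The formulas involve iterated logarithms, so we expect convergence to be slow and make no claim about their accuracy in moderate dimensions. Our upper bounds require $s\log(eN/s)=o(m)$, and the risk curve is established only in the range \eqref{eq:range}. The thresholding lemma uses the coordinate structure of the $\ell_1$ norm, so the conjecture of~\cite{BPY22} for general gauges is not settled here.

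\end{document}
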